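# Optimal quantum testing of monotonicity and related shape constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Testing whether an array of length $n$ is sorted takes $\Theta(\varepsilon^{-1}\log(\varepsilon n))$ classical queries, and Grover search reduces this to its square root. Whether a quantum tester can do better has remained open, because the standard lower-bound arguments do not survive queries in superposition. We show that it cannot: the quantum query complexity is $\Theta\big(\sqrt{\varepsilon^{-1}\log(\varepsilon n)}\big)$. The same bound holds for convexity of every fixed order. For real-valued functions on the hypergrid $[n]^d$, including the hypercube, we show that monotonicity, the Lipschitz property and unateness all have quantum query complexity $\Theta\big(\sqrt{\varepsilon^{-1}d\log n}\big)$ when $\varepsilon\ge n^{-0.99d}$. For monotonicity, convexity and the Lipschitz property we also determine the trade-off between queries and rounds of adaptivity. In particular, non-adaptive quantum testers gain only a constant factor. All lower bounds follow from one exact simulation: a quantum query that reads a whole path of a randomly masked tree can be answered with a constant number of queries to single nodes.

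## 1 Introduction

Many algorithms rely on the shape of their input. Binary search needs a sorted array, private data release needs a function of bounded sensitivity [19], and local search needs a convex objective. Verifying such an assumption exactly requires reading the whole input. Property testing, which for sortedness goes back to the spot-checkers of Ergün et al. [17], asks only that inputs far from the required shape be rejected. For some properties, quantum testers are exponentially faster than classical ones [13]. It is therefore natural to ask how much they help for the most basic shape constraints.

We consider functions $f:[n]^d\to\mathbb R$, where $[n]=\{1,\dots,n\}$ and $n\ge2$, and write $N=n^d$. We study four properties.

- **(P1) Monotonicity:** $f$ is non-decreasing in every coordinate.
- **(P2) The Lipschitz property:** $|f(x)-f(y)|\le\|x-y\|_1$ for all $x,y$.
- **(P3) Unateness:** in each coordinate, $f$ is either non-decreasing or non-increasing.
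- **(P4) $m$-convexity**, for $d=1$: $\Delta^mf(x)\ge0$ for all $x\in[n-m]$, where $\Delta f(x)=f(x+1)-f(x)$. The case $m=1$ is sortedness and $m=2$ is convexity.

The values of $f$ lie in a known finite set, encoded by bit strings, and a query is the unitary
$$|x,y\rangle\mapsto|x,\,y\oplus f(x)\rangle .$$
A function is *$\varepsilon$-far* from a property if at least $\varepsilon N$ of its values must be changed to obtain the property. An *$\varepsilon$-tester* accepts functions with the property, and rejects $\varepsilon$-far functions, each with probability at least $2/3$.

An algorithm has *schedule* $(p_1,\dots,p_R)$ if it runs in $R$ rounds and makes $p_t$ parallel queries in round $t$. It may apply arbitrary quantum operations between rounds. We write $Q_R$ for the least total number of queries of an $\varepsilon$-tester with at most $R$ rounds, and $Q$ when the number of rounds is unrestricted.

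### 1.1 Related work

Ergün et al. [17] tested sortedness with $O(\varepsilon^{-1}\log n)$ classical queries. Fischer [18] proved that the factor $\log n$ is necessary, using Ramsey theory to reduce to comparison-based testers. Chakrabarty and Seshadhri [15, 16] extended the upper and lower bounds to hypergrids. Belovs [4] replaced the Ramsey argument by an explicit distribution on a binary tree and obtained the tight bound $\Theta(\varepsilon^{-1}\log(\varepsilon n))$ on the line. Other lower bounds come from communication complexity [10, 11]. For the Lipschitz property see [14, 15, 19], for unateness [2], and for convexity [6, 8, 23].

Much less is known about quantum testers (see [21] for a survey). Amplitude amplification [12] gives a quadratic speed-up for the standard testers of (P1), (P2) and (P4). For Boolean functions on the hypercube, Belovs and Blais [5] tested monotonicity with $\widetilde O(d^{1/4}\varepsilon^{-1/2})$ queries. Naik [22] studies a weaker model in which the tester receives only copies of a state encoding $f$.

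The classical lower bounds do not transfer directly. In a communication reduction, the players would have to exchange the $\log N$-qubit address of every query, which costs more than the bound to be proved. Belovs [4] points out that no quantum version of Fischer's technique is known, and suggests that an explicit construction might help. To our knowledge, no quantum lower bound growing with $n$ was known for sortedness, and no matching lower bound was known for any of (P1)–(P4).

### 1.2 Our contribution

We determine the quantum query complexity of these problems up to constant factors (Table 1).

i. *Optimality of the quadratic speed-up.* For each of (P1)–(P4), every quantum tester makes $\Omega\big(\sqrt{\varepsilon^{-1}\log(2\varepsilon N)}\big)$ queries. This is tight on the line for all small $\varepsilon\ge1/n$. On hypergrids it is tight when $\varepsilon\ge N^{-1+\gamma}$, for any fixed $\gamma>0$.

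ii. *The role of adaptivity.* For (P1), (P2) and (P4), a quantum tester with $R$ rounds gains a factor of order $R$ over the classical bound, and no more, until it reaches the full quadratic speed-up.

iii. *A lifting theorem.* Our simulation is exact, so it transfers lower bounds for problems other than search. As an example, estimating the length of the longest increasing subsequence within $\varepsilon n$ requires $\Omega(\varepsilon^{-1}\sqrt{\log n})$ quantum queries.

| Property | Classical upper bound | Quantum complexity (this paper) |
|---|---|---|
| Sortedness on $[n]$ | $\varepsilon^{-1}\log(2\varepsilon n)$ [4] | $\sqrt{\varepsilon^{-1}\log(2\varepsilon n)}$ |
| $m$-convexity on $[n]$ | $\varepsilon^{-1}\log(2\varepsilon n)$ [8] | $\sqrt{\varepsilon^{-1}\log(2\varepsilon n)}$ |
| Monotonicity, Lipschitz on $[n]^d$ | $\varepsilon^{-1}d\log n$ [15] | $\sqrt{\varepsilon^{-1}d\log n}$ |
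| Unateness on $[n]^d$ | $\varepsilon^{-1}d\log n$ [2] | $\sqrt{\varepsilon^{-1}d\log n}$ |

*Table 1. Bounds up to constant factors, for fixed $m$. The last two rows assume $\varepsilon\ge N^{-1+\gamma}$.*

Our hard functions are variants of those of Belovs [4], and the simulation uses the Fourier-basis recording of a random oracle due to Zhandry [26]. The new ingredient is a change of basis on the record, after which each query depends on only a constant number of new hidden bits.

### 1.3 Outline and notation

Section 2 presents the simulation. Section 3 states the query bounds, and Section 4 treats limited adaptivity. Proofs are given in the appendix.

Logarithms are binary unless a base is shown. We write $a\lesssim b$ if $a\le Cb$ for a constant $C$, and $a\asymp b$ if $a\lesssim b\lesssim a$. For (P4), constants may depend on $m$. For (P1)–(P3) we put $m=1$. Throughout,
$$\varepsilon_m=\frac1{864\,m},\qquad K=\frac{\log(2\varepsilon N)}{\varepsilon}.$$

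## 2 The basic simulation for masked trees

Fix a finite rooted binary tree with set of internal nodes $V$. The children of $v\in V$ are $v0$ and $v1$. For a leaf $x$, let $P(x)\subseteq V$ be its set of proper ancestors. Put $\theta_v(x)=1$ if $x$ lies in the subtree of $v1$, and $\theta_v(x)=0$ otherwise.

**Definition 2.1 (Masked tree).** Given *masks* $a\in\mathbb Z_8^V$ and *shifts* $z\in\{0,1\}^V$, let
$$b_v(x)=a_v-z_v\theta_v(x)\bmod 8,\qquad F_{a,z}(x)=\big(b_v(x)\big)_{v\in P(x)} .$$
A *masked family* is a family of functions on the leaves of the form $f_{a,z}(x)=\varphi(x,F_{a,z}(x))$, where $\varphi$ does not depend on $a$ or $z$.

The masks will be independent and uniform. A single value $F_{a,z}(x)$ then reveals nothing about $z$, while two values reveal $z_v$ at the node $v$ where their paths separate. Classically, each new query therefore reveals at most one new shift. The following theorem shows that a quantum query is worth only a constant number of queries to the shifts.

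**Theorem 2.2 (Lifting).** *Let $\mathcal A$ be a quantum algorithm with schedule $(p_1,\dots,p_R)$ that queries a member of a masked family. There is a quantum algorithm $\mathcal B$ that queries the bits of $z$ and has the following properties.*

(i) *For every $z$, the output law of $\mathcal B$ equals that of $\mathcal A$ on $f_{a,z}$, averaged over uniform $a$.*

(ii) *For each round $t$ of $\mathcal A$, the algorithm $\mathcal B$ makes four rounds of $3p_t$ queries.*

The simulator keeps the masks in superposition. In the Fourier basis they form a record $D\in\mathbb Z_8^V$, which is initially zero. A query changes $D$ along one path and applies a phase that may involve every shift on that path.

If the record continues into only one child of $v$, the phase due to $z_v$ is determined by the record. We absorb it into the basis of the simulator's private register. At the other recorded nodes, which we call *exposed*, the simulator stores $z_v$. One query exposes at most two new nodes, so this store is cheap to maintain.

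Combining the theorem with the hybrid argument for search [9, 25] gives our main tool.

**Corollary 2.3.** *Let $\Gamma_1,\dots,\Gamma_M\subseteq V$ be pairwise disjoint. Suppose that $f_{a,0}$ has a given property for every $a$. Suppose also that, for each $i$, the function $f_{a,\mathbf 1_{\Gamma_i}}$ is $\varepsilon$-far from the property with probability at least $3/4$ over $a$. Then the schedule of every quantum $\varepsilon$-tester satisfies*
$$\sum_{t=1}^R\sqrt{p_t}\ \ge\ \frac{\sqrt M}{84}.$$

**Remark 2.4.** The paths to $k$ leaves separate at no more than $k-1$ nodes, which is the counting fact behind the classical bound in [4]. With cyclic masks, the joint law of these $k$ values depends only on the shifts at those nodes. The polynomial method [3] thus offers a second route to the testing bounds when the number of rounds is unrestricted. We use the simulation because it also preserves rounds.

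## 3 Query complexity analysis

### 3.1 Functions on the line

**Theorem 3.1 (Sortedness and convexity).** *Fix $m\ge1$ and let $1/n\le\varepsilon\le\varepsilon_m$. For $m$-convexity on $[n]$,*
$$Q\asymp\sqrt{\frac{\log(2\varepsilon n)}{\varepsilon}} .$$
*The lower bound holds for two-sided error, and the upper bound is attained with one-sided error.*

For the lower bound, we place the array at the leaves of a balanced tree. We arrange that a shift at a node reverses the order of its two halves with probability $7/8$. There are about $\log(2\varepsilon n)$ usable scales, and each splits into about $1/\varepsilon$ groups of nodes. Corollary 2.3 then applies with $M\gtrsim K$. The upper bound amplifies the test of Ben-Eliezer [8].

### 3.2 Functions on hypergrids

**Theorem 3.2 (Hypergrids).** *Let $n\ge2$, $d\ge1$ and $1/N\le\varepsilon\le\varepsilon_1$. For each of monotonicity, the Lipschitz property and unateness on $[n]^d$,*
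$$\sqrt{\frac{\log(2\varepsilon N)}{\varepsilon}}\ \lesssim\ Q\ \lesssim\ \sqrt{\frac{d\log n}{\varepsilon}} .$$
*In particular, $Q\asymp\sqrt{\varepsilon^{-1}d\log n}$ when $\varepsilon\ge N^{-1+\gamma}$, with constants depending on $\gamma>0$.*

A witness against unateness consists of an increasing pair and a decreasing pair in the same direction. Amplifying the search for a random such witness does not give the stated bound, so for unateness we use the adversary method to construct the tester.

**Remark 3.3 (Scope).** For monotonicity and unateness, our hard functions take integer values in $[0,N^8)$. On the hypercube this range is exponential in $d$. Our results therefore do not decide whether the bound of [5] for Boolean functions is optimal. For large $d$ and $\varepsilon=N^{-1+o(1)}$, the two bounds in Theorem 3.2 need not match.

### 3.3 Estimating the distance to sortedness

The distance of an array to sortedness is $n-\operatorname{lis}(f)$, where $\operatorname{lis}(f)$ is the length of its longest non-decreasing subsequence. For constant $\varepsilon$, Saks and Seshadhri [24] estimate it within $\varepsilon n$ in polylogarithmic time.

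**Theorem 3.4 (Estimation).** *Let $n^{-1/4}\le\varepsilon\le1/32$. Every quantum algorithm that estimates $\operatorname{lis}(f)$ within $\varepsilon n$ with probability at least $2/3$ makes $\Omega(\varepsilon^{-1}\sqrt{\log n})$ queries.*

Thus estimation is harder than testing by a factor of at least order $\varepsilon^{-1/2}$. We do not claim that this bound is tight.

## 4 Adaptivity

The optimal classical testers for (P1), (P2) and (P4) are non-adaptive, whereas amplitude amplification is sequential. The next theorem shows that sequential queries are necessary for any speed-up.

**Theorem 4.1 (Rounds).** *Let $1/N\le\varepsilon\le\varepsilon_m$ and $R\ge1$. For each of (P1)–(P4),*
$$Q_R\ \gtrsim\ \frac KR+\sqrt K .$$
*A matching upper bound holds for (P4). It also holds for (P1) and (P2) when $\varepsilon\ge N^{-1+\gamma}$, with constants depending on $\gamma$.*

For example, testing sortedness at constant distance with $R\le\sqrt{\log n}$ rounds takes $\Theta(R^{-1}\log n)$ quantum queries.

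## Appendix A. Properties of records and proof of the lifting theorem

For a record $D\in\mathbb Z_8^V$, let $T(D)\subseteq V$ consist of the nodes in the support of $D$ and all their ancestors. A node of $T(D)$ is *exposed* if the number of its children in $T(D)$ is zero or two. Let $B(D)$ be the set of exposed nodes. Put $\tau_D(v)=1$ if $v1\in T(D)$, and $\tau_D(v)=0$ otherwise.

**Lemma A.1.** *Let $x$ be a leaf, let $c\in\mathbb Z_8^V$ be non-zero and supported on $P(x)$, and let $\ell$ be the deepest node in its support. Put $D'=D+c$ and*
$$\kappa_v=D'_v\,\tau_{D'}(v)-D_v\,\tau_D(v)-c_v\,\theta_v(x)\in\mathbb Z_8 .$$
*Then:*

(i) *$|B(D')\setminus B(D)|\le2$ and $|B(D)\setminus B(D')|\le2$.*

(ii) *$\kappa_v=0$ for every $v\notin B(D)\cup B(D')\cup\{\ell\}$.*

*Proof.* If $v\notin P(x)$, then $D$ and $D'$ agree on the subtree of $v$. Hence $v$ has the same status for both records, and $\kappa_v=0$. For $v\in P(x)$, let $v^+$ be the child towards $x$ and $v^-$ the other child. Note that $v^-\in T(D)$ if and only if $v^-\in T(D')$.

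**Part (i).** The sets $T(D)\cap P(x)$ and $T(D')\cap P(x)$ are initial segments of the path. Let $u$ and $u'$ be their last nodes, when these exist.

Take $v\in B(D')\cap P(x)$ with $v\notin\{u,u'\}$. Since $v\ne u'$, we have $v^+\in T(D')$. As $v$ is exposed, also $v^-\in T(D')$. Hence $v^-\in T(D)$ and $v\in T(D)$. Since $v\ne u$, we have $v^+\in T(D)$, and so $v\in B(D)$. Thus $B(D')\setminus B(D)\subseteq\{u,u'\}$. The other bound follows by symmetry.

**Part (ii).** Let $v\in P(x)$ lie outside $B(D)\cup B(D')\cup\{\ell\}$.

*Case 1: $v^-\notin T(D)$.* If $D_v\ne0$, then $v$ lies in $T(D)$ and is not exposed. Its unique child in $T(D)$ is $v^+$, so $\tau_D(v)=\theta_v(x)$. Hence $D_v\tau_D(v)=D_v\theta_v(x)$, whether or not $D_v=0$. The same holds for $D'$. Therefore $\kappa_v=(D'_v-D_v-c_v)\theta_v(x)=0$.

*Case 2: $v^-\in T(D)$.* Then $v$ lies in both $T(D)$ and $T(D')$. It is exposed in neither, so $v^+$ lies in neither set. It follows that $\tau_D(v)=\tau_{D'}(v)$, and that $c=D'-D$ vanishes strictly below $v$. Since $v\ne\ell$, also $c_v=0$. Thus $D'_v=D_v$ and $\kappa_v=0$. ∎

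*Proof of Theorem 2.2.* Extend $F_{a,z}(x)$ by zeros to an element of $\mathbb Z_8^V$. A round of $p$ queries to $f_{a,z}$ can be implemented by adding the values of $F_{a,z}$ into ancillas, applying $\varphi$, and subtracting the values again.

Apply a Fourier transform to the ancillas, and a negation in the subtracting step. Each of the two steps then becomes a round of $p$ phase queries
$$|x,c\rangle\mapsto\omega^{\langle c,F_{a,z}(x)\rangle}|x,c\rangle,\qquad\omega=e^{2\pi i/8}.$$
Only the restriction of $c$ to $P(x)$ matters, and we write $c$ for this restriction. It suffices to simulate one round of $p$ phase queries by two rounds of $3p$ queries to $z$.

**Step 1: recording.** Add a register holding the uniform superposition over $a$, and control all queries on it. The reduced state of $\mathcal A$ is then its state averaged over $a$. Use the basis
$$|D\rangle=8^{-|V|/2}\sum_a\omega^{\langle D,a\rangle}|a\rangle,$$
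in which the register starts as $|0\rangle$. For a basis state $\mathbf q=(x^j,c^j)_{j\le p}$ of the query registers, put $D^j=D+c^1+\dots+c^j$, so that $D^0=D$. The round acts as
$$O_z|\mathbf q\rangle|D\rangle=\omega^{-\sum_j\sum_vz_vc^j_v\theta_v(x^j)}\,|\mathbf q\rangle|D^p\rangle. \tag{1}$$

**Step 2: change of basis.** Add a cache register of $|V|$ qubits. For $S\subseteq V$, let $z_S$ equal $z$ on $S$ and zero elsewhere. Define the isometry
$$J_z|D\rangle=\omega^{\Phi(D)}|D\rangle|z_{B(D)}\rangle,\qquad\Phi(D)=\sum_vz_vD_v\tau_D(v).$$
Let $\kappa^j$ and $\ell^j$ be given by Lemma A.1 for the step from $D^{j-1}$ to $D^j$. If $c^j=0$, put $\kappa^j=0$ and omit $\ell^j$. Define
$$\kappa=\sum_{j=1}^p\kappa^j,\qquad S=\bigcup_{j=0}^pB(D^j)\ \cup\ \{\ell^1,\dots,\ell^p\}.$$
Both are functions of $(\mathbf q,D)$ and do not depend on $z$. By Lemma A.1, $\kappa$ is supported on $S$, and both $S\setminus B(D^0)$ and $S\setminus B(D^p)$ have at most $3p$ elements. Telescoping gives
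$$\langle z,\kappa\rangle=\Phi(D^p)-\Phi(D^0)-\sum_j\sum_vz_vc^j_v\theta_v(x^j)\pmod 8. \tag{2}$$

**Step 3: the simulator.** Let $\widetilde O_z$ perform the following operations, controlled on $(\mathbf q,D)$.

1. XOR $z_v$ into cache bit $v$, for all $v\in S\setminus B(D^0)$.
2. Multiply by $\omega^{\langle y,\kappa\rangle}$, where $y$ is the content of the cache.
3. XOR $z_v$ into cache bit $v$, for all $v\in S\setminus B(D^p)$.
4. Replace $D$ by $D^p$.

Operations 1 and 3 each take one round of $3p$ queries. To perform either, compute the list of nodes, swap their cache bits into the answer registers, query, swap back, and uncompute the list. Unused query slots hold an answer qubit in the state $|+\rangle$. Operations 2 and 4 need no queries.

On input $|\mathbf q\rangle\otimes J_z|D\rangle$, the cache passes from $z_{B(D^0)}$ to $z_S$ and then to $z_{B(D^p)}$. The acquired phase is $\omega^{\langle z,\kappa\rangle}$. By (1) and (2),
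$$\widetilde O_z(I\otimes J_z)=(I\otimes J_z)O_z .$$

The initial state $J_z|0\rangle=|0\rangle|0\rangle$ can be prepared without queries. The operations of $\mathcal A$ between rounds commute with $J_z$. By induction, the state of the simulation is always the image under $I\otimes J_z$ of the state in Step 1. An isometry on the private registers does not change the reduced state of $\mathcal A$, which proves the theorem. ∎

*Proof of Corollary 2.3.* Apply Theorem 2.2 to the tester, deferring all measurements. The resulting algorithm accepts $z=0$ with probability at least $2/3$. It accepts each $z=\mathbf 1_{\Gamma_i}$ with probability at most $\frac14+\frac34\cdot\frac13=\frac12$. The corresponding final states are therefore at Euclidean distance at least $1/6$.

Let $\psi_u$ be its state on input $0$ just before round $u$, and let $p'_u$ be the size of that round. Let $\Pi_{i,u}$ project onto the basis states in which some address of round $u$ lies in $\Gamma_i$. Replacing the oracle one round at a time gives
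$$\tfrac16\le2\sum_u\|\Pi_{i,u}\psi_u\|\qquad\text{for every }i .$$
The sets $\Gamma_i$ are disjoint, so $\sum_i\|\Pi_{i,u}\psi_u\|^2\le p'_u$. Summing over $i$ and using Cauchy–Schwarz,
$$\frac M6\le2\sum_u\sqrt{Mp'_u}=8\sqrt{3M}\sum_t\sqrt{p_t}.$$
The claim follows since $48\sqrt3<84$. ∎

## Appendix B. Proofs of the lower bounds

### B.1 The tree and the groups

The nodes of our tree are boxes in $[n]^d$, and the root is the whole grid. A box $v$ with more than one point is split along its first coordinate whose side length $w$ is at least $2$. The child $v0$ receives the lowest $\lfloor w/2\rfloor$ values of this coordinate, and $v1$ receives the rest.

Write $|v|$ for the number of points in $v$. Each child has at least $|v|/3$ points. The leaves are the grid points, and the depth $H$ of the tree satisfies $H\le d\lceil\log n\rceil\le2\log N$. Let $h(v)$ be the depth of $v$, with the root at depth zero.

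Translating $v0$ along the split coordinate by $\lfloor w/2\rfloor$ maps it into $v1$. This gives at least $|v|/3$ disjoint pairs $(x,y)\in v0\times v1$ that differ only in that coordinate. We call them the *split pairs* of $v$.

**Lemma B.1.** *Let $1/N\le\varepsilon\le\varepsilon_m$. There are pairwise disjoint sets $\Gamma_1,\dots,\Gamma_M\subseteq V$ with*
$$M\ge\frac{\log_3(2\varepsilon N)}{864\,m\,\varepsilon}$$
*such that each $\Gamma_i$ consists of disjoint boxes with more than $12m$ points each, and*
$$72\,\varepsilon N\le\sum_{v\in\Gamma_i}|v|<N/2 .$$

*Proof.* Let $k$ be the least integer with $3^{k-1}\ge12m$. Put $C=2\cdot3^k$ and $s=C\varepsilon N$. Then $72m\le C<216m$ and $s\le N/4$.

For an integer $j$ with $k\le j\le\log_3s$, let $V_j$ be the set of maximal nodes with at most $3^j$ points. These nodes partition the grid, and each has more than $3^{j-1}$ points. In particular, the sets $V_j$ are disjoint. The number of admissible $j$ exceeds $\log_3s-k=\log_3(2\varepsilon N)$.

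Group the nodes of each $V_j$ greedily, closing a group as soon as its total size reaches $s$. Closed groups have total size in $[s,2s)$, and fewer than $s$ points remain. Each $V_j$ thus yields more than $(N-s)/(2s)\ge N/(4s)\ge1/(864m\varepsilon)$ groups. ∎

Call $v$ *reversed* if $z_v=1$ and $a_v\ne0$. At a reversed node, $b_v$ equals $a_v$ on $v0$ and $a_v-1$ on $v1$, where residues are read as integers in $\{0,\dots,7\}$.

For $z=\mathbf 1_{\Gamma_i}$, each node of $\Gamma_i$ fails to be reversed with probability $1/8$. By Markov's inequality, with probability at least $3/4$ the reversed nodes carry at least half of the total size of $\Gamma_i$. In that case
$$\sum_{v\in\Gamma_i\text{ reversed}}|v|\ \ge\ 36\,\varepsilon N. \tag{3}$$

For each property, we now give a masked family that has the property when $z=0$ and is $\varepsilon$-far from it whenever $z=\mathbf 1_{\Gamma_i}$ and (3) holds.

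### B.2 Monotonicity, unateness and the Lipschitz property

Define
$$f_{a,z}(x)=\sum_{v\in P(x)}16^{\,H-1-h(v)}\big(2b_v(x)+\theta_v(x)\big). \tag{4}$$
This is an integer in $[0,16^H)\subseteq[0,N^8)$, written in base $16$. If $x\in v0$ and $y\in v1$, their digits agree at all proper ancestors of $v$. At $v$, their digits are $2a_v$ and $2((a_v-z_v)\bmod8)+1$. Hence
$$f_{a,z}(x)>f_{a,z}(y)\ \text{ if $v$ is reversed},\qquad f_{a,z}(x)<f_{a,z}(y)\ \text{ otherwise}. \tag{5}$$

**Monotonicity.** If $x\le y$ coordinatewise and $x\ne y$, then $x\in v0$ and $y\in v1$ at their lowest common ancestor $v$. By (5), $f_{a,0}$ is monotone. Under (3), the split pairs of the reversed nodes give at least $12\varepsilon N$ disjoint violating pairs. Each of these forces a change, so the function is $\varepsilon$-far from monotone.

**Unateness.** The function $f_{a,0}$ is unate. Let $z=\mathbf 1_{\Gamma_i}$ and assume (3). A unate function is either monotone or non-increasing in some coordinate $j$. The first case was treated above.

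For the second, consider the nodes at which coordinate $j$ is split for the first time. They partition the grid, and those outside $\Gamma_i$ cover more than $N/2$ points. By (5), their split pairs give at least $N/6$ disjoint pairs on which $f_{a,z}$ strictly increases in coordinate $j$. Since $\varepsilon\le1/6$, the function is $\varepsilon$-far from unate.

**The Lipschitz property.** Use the masked family
$$\tilde f_{a,z}(x)=x_1+\dots+x_d-16^{-H}f_{a,z}(x).$$
If $z=0$, it increases by an amount in $(0,1]$ along every upward edge, so it is Lipschitz. On a split pair of a reversed node, $\tilde f_{a,z}(y)-\tilde f_{a,z}(x)>\|y-x\|_1$. Under (3), there are again at least $12\varepsilon N$ disjoint violating pairs.

### B.3 Convexity of order $m$

Here $d=1$. A *window* is a set of $m+1$ consecutive points, and $\Delta^m$ is evaluated on windows. The *owner* of a window is the smallest node containing it.

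For $v\in V$, define $g_v$ on the interval $v$ as follows. It vanishes on the first $m$ points. Moreover, $\Delta^mg_v=1$ on the windows owned by $v$, and $\Delta^mg_v=0$ on all other windows in $v$. Thus $g_v$ arises from a $0/1$ sequence by $m$ cumulative summations, which gives $0\le g_v\le n^m$. On each child of $v$, it agrees with a polynomial of degree less than $m$.

Put $A=4mn^{2m}$, $\Lambda=2^{m+4}A$ and $\lambda_v=\Lambda^{H-h(v)}$, and define
$$f_{a,z}(x)=\sum_{v\in P(x)}\lambda_v\big(A\,b_v(x)+g_v(x)\big).$$
On a node $v$, the terms of its proper ancestors sum to a polynomial $\pi_v$ of degree less than $m$. The terms of its proper descendants sum to a number between $0$ and $16A\lambda_v/\Lambda=2^{-m}\lambda_v$. Therefore, on $v$,
$$f_{a,z}=\pi_v+\lambda_v\,(A\,b_v+g_v+r_v),\qquad0\le r_v\le2^{-m}. \tag{6}$$

If $z=0$, then $b_v$ is constant on $v$. On a window owned by $v$, (6) gives $\Delta^mf_{a,0}\ge\lambda_v(1-\frac12)>0$. Hence $f_{a,0}$ is $m$-convex.

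To bound the distance, we use the divided differences
$$[x_0,\dots,x_m]g=\sum_{i=0}^m\frac{g(x_i)}{\prod_{j\ne i}(x_i-x_j)} .$$
These are non-negative for every $m$-convex $g$ and all $x_0<\dots<x_m$ in $[n]$. Indeed, on consecutive points the value is $\Delta^mg(x_0)/m!$. Otherwise, choose an integer $t\in(x_0,x_m)$ that is not among the $x_i$. The claim then follows by induction on $x_m-x_0$ from
$$(x_m-x_0)[x_0,\dots,x_m]g=(t-x_0)[x_0,\dots,x_{m-1},t]g+(x_m-t)[t,x_1,\dots,x_m]g .$$

Let $v$ be reversed, and take $x_0<\dots<x_{m-1}$ in $v0$ and $x_m$ in $v1$. Divided differences of order $m$ annihilate $\pi_v$ and constants. Since $b_v=a_v-\mathbf 1_{v1}$ on $v$, (6) yields
$$\lambda_v^{-1}[x_0,\dots,x_m]f_{a,z}\le-An^{-m}+(m+1)(n^m+1)<0 .$$

An $m$-convex function must therefore differ from $f_{a,z}$ on all of $v1$, or on all but at most $m-1$ points of $v0$. For $v\in\Gamma_i$, this means at least $|v|/3-m\ge|v|/4$ points. Under (3), at least $9\varepsilon N$ values must change.

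### B.4 Conclusion

In all four cases, Corollary 2.3 and Lemma B.1 give $\sum_t\sqrt{p_t}\gtrsim\sqrt K$. The total number of queries $q=\sum_tp_t$ satisfies
$$q\ge\sum_t\sqrt{p_t}\qquad\text{and}\qquad Rq\ge\Big(\sum_t\sqrt{p_t}\Big)^2 .$$
This proves the lower bounds in Theorems 3.1, 3.2 and 4.1. ∎

## Appendix C. Proofs of the upper bounds

### C.1 A local test on the line

The test below is the one-dimensional test of Ben-Eliezer [8]. We include its analysis in the form that we need.

Consider any property on $[n]$, with $n>m$, that imposes a condition on the values in each window of $m+1$ points. Index the windows by their first points. A *block of level $j$* is a non-empty set of the form $\{i2^j+1,\dots,(i+1)2^j\}\cap[n-m]$.

The *span* of a block is the union of its windows. Its *rim* consists of the first $m$ and the last $m$ points of the span. A block is *repairable* if some function on its span agrees with $f$ on the rim and satisfies the condition on all its windows. This can be decided with at most $2m$ queries.

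The test with parameter $L$ chooses a uniform level in $\{0,\dots,L\}$ and then a uniform block of that level. It rejects if the block is not repairable. It never rejects a function with the property.

**Lemma C.1.** *Suppose $2^L\le2n$, and that $f$ has distance $\eta n$ from the property. Then the test rejects with probability at least*
$$\frac{\min\{\eta,\,2^L/n\}}{6(L+1)} .$$

*Proof.* Level $j\le L$ has at most $3n/2^j$ blocks. If some block of level $L$ is not repairable, the claim follows at once.

Otherwise, start with the blocks of level $L$. Replace a block of positive level by its children whenever they are all repairable, and continue as long as possible. The final blocks are repairable and partition the windows. Their spans overlap only in their rims, so their repairs combine into a function with the property.

A repair at level $0$ changes nothing. A repair at level $j+1$ changes at most $2^{j+1}$ values, and that block has a child that is not repairable. Let $u_j$ count the blocks of level $j$ that are not repairable. Then $\eta n\le\sum_j2^{j+1}u_j$, and the rejection probability is at least
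$$\frac1{L+1}\sum_j\frac{2^ju_j}{3n}\ge\frac\eta{6(L+1)} .\qquad∎$$

### C.2 Convexity, monotonicity and the Lipschitz property

For (P4), take $L=\lceil\log(\varepsilon n)\rceil$. The test rejects $\varepsilon$-far functions with probability at least some $\delta\asymp1/K$.

For (P1) and (P2), we use the dimension reduction theorem of Chakrabarty, Dixit, Jha and Seshadhri [14]. Let $\eta_i$ be the average relative distance from the property of the restrictions of $f$ to the lines in direction $i$. Their theorem states that if $f$ is $\varepsilon$-far, then
$$\eta_1+\dots+\eta_d\ge\varepsilon/4. \tag{7}$$
Run the test with $L=\lceil\log n\rceil$ on a uniform line in a uniform direction. By Lemma C.1 and (7), it rejects with probability at least $\delta=\varepsilon/(24d(L+1))$.

In each case we have a non-adaptive one-sided test with $O(m)$ queries and rejection probability at least $\delta$. For $p\le\lceil1/\delta\rceil$, running $p$ copies in parallel raises this probability to at least $p\delta/3$. Amplitude amplification [12] then gives a one-sided tester with at most $c_0/\sqrt{p\delta}$ rounds of $O(mp)$ queries, for an absolute constant $c_0$.

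If $R\ge c_0$, choose $p=\lceil c_0^2/(\delta R^2)\rceil$. If $R<c_0$, run $\lceil2/\delta\rceil$ classical copies in one round. Both choices give
$$Q_R\lesssim\frac1{\delta R}+\frac1{\sqrt\delta}.$$
This proves the upper bounds in Theorems 3.1 and 4.1, and those for (P1) and (P2) in Theorem 3.2. ∎

### C.3 Unateness

We use the tightness of the adversary bound [20] in the following form. Let $\mathcal Y_0,\mathcal Y_1\subseteq\{0,1\}^E$ be disjoint. Suppose that real numbers $u_{Y,e}$ satisfy
$$\sum_{e:\,Y_e\ne Y'_e}u_{Y,e}\,u_{Y',e}=1\qquad\text{for all }Y\in\mathcal Y_0,\ Y'\in\mathcal Y_1,$$
and that $\sum_eu_{Y,e}^2\le W_b$ for all $Y\in\mathcal Y_b$ and $b\in\{0,1\}$. Then $O(\sqrt{W_0W_1})$ quantum queries distinguish $\mathcal Y_0$ from $\mathcal Y_1$ with bounded error. Our choice of coefficients is the flow-and-cut solution for connectivity of Belovs and Reichardt [7], specialized to this problem.

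Take $m=1$ and $L=\lceil\log n\rceil$. Let $\rho_i$ be the law of the pair $e=(x,y)$, with $x_i<y_i$, that the line test reads on a uniform line in direction $i$. Define the bits
$$Y_{i,e,+}=\mathbf 1\{f(x)<f(y)\},\qquad Y_{i,e,-}=\mathbf 1\{f(x)>f(y)\}.$$
A query to one of these bits costs four queries to $f$. Put
$$p_i^\pm=\sum_e\rho_i(e)Y_{i,e,\pm},\qquad\mu_i=\min\{p_i^+,p_i^-\},\qquad\mu=\sum_i\mu_i .$$

If $f$ is unate, then $\mu=0$. Now suppose that $f$ is $\varepsilon$-far from unate. Orient coordinate $i$ as non-decreasing if $p_i^-\le p_i^+$, and as non-increasing otherwise. The function is $\varepsilon$-far from monotone in this orientation. Apply (7) after reflecting coordinates, and Lemma C.1 to the corresponding property of each line. This gives
$$\mu\ge\delta:=\frac\varepsilon{24(L+1)} .$$

Let $\mathcal Y_0=\{\mu=0\}$ and $\mathcal Y_1=\{\mu\ge\delta\}$. For $Y\in\mathcal Y_0$, choose signs $s_i$ with $p_i^{s_i}=0$ and set
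$$u_{Y,(i,e,s)}=\sqrt{\rho_i(e)}\;\mathbf 1\{s=s_i\}.$$
For $Y'\in\mathcal Y_1$, computing $p_i^\pm$, $\mu_i$ and $\mu$ from $Y'$, set
$$u_{Y',(i,e,s)}=\sqrt{\rho_i(e)}\;\frac{\mu_i}{\mu\,p_i^s}\,Y'_{i,e,s},$$
with the value $0$ when $\mu_i=0$.

Whenever both coefficients are non-zero, the bit of $Y$ is $0$ and the bit of $Y'$ is $1$. The required sum is therefore $\sum_i\mu_i/\mu=1$. We may take $W_0=d$. On $\mathcal Y_1$, the squared norm is
$$\sum_{i:\,\mu_i>0}\frac{\mu_i^2}{\mu^2}\Big(\frac1{p_i^+}+\frac1{p_i^-}\Big)\le\frac2\mu\le\frac2\delta .$$
Hence $Q\lesssim\sqrt{d/\delta}\lesssim\sqrt{\varepsilon^{-1}d\log n}$, which completes the proof of Theorem 3.2. ∎

## Appendix D. Proof of Theorem 3.4

The assumptions give $n\ge2^{20}$. Let $n_0=2^h$ be the power of two in $(n/2,n]$. We use the functions (4) on $[n_0]$, followed by an increasing run of $n-n_0$ larger values.

Let $k$ be the power of two in $(1/(32\varepsilon),1/(16\varepsilon)]$, so that $k\ge2$, and let $J=\lfloor h/4\rfloor$. Divide $[n_0]$ into $k$ equal intervals. Each has at least $2^J$ points. For $y\in\{0,1\}^{k\times J}$, set $z_v=y_{i,j}$ if $v$ lies in the $i$-th interval and $|v|=2^j$ with $1\le j\le J$. Set all other shifts to zero. A query to $z$ costs one query to $y$.

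Suppose that $y$ has $t$ ones, all in different rows. The nodes with $z_v=1$ are then disjoint, and (5) gives
$$n-\operatorname{lis}(f_{a,z})=\sum_{v\text{ reversed}}\frac{|v|}2 .$$
This sum has mean $7tn_0/(16k)$ and variance at most $2^Jn/32\le n^{5/4}/32$. By Chebyshev's inequality, it lies within $\varepsilon n/2$ of its mean, except with probability at most $n^{-1/4}/8\le1/256$.

The means for consecutive values of $t$ differ by more than $3.5\,\varepsilon n$. An estimate within $\varepsilon n$ thus distinguishes $t=k/2$ from $t=k/2+1$ with probability at least $0.66$. By Theorem 2.2, a $q$-query estimator yields an algorithm that makes this distinction with $12q$ queries to $y$.

We apply the following case of Ambainis's bound [1]. Suppose that each input of one class has at least $\alpha$ Hamming neighbours in the other class, and each input of the other class has at least $\beta$ in the first. Then distinguishing the classes takes $\Omega(\sqrt{\alpha\beta})$ quantum queries.

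Here $\alpha=kJ/2$, by adding a one in an empty row, and $\beta=k/2+1$, by deleting a one. Hence $q\gtrsim k\sqrt J\gtrsim\varepsilon^{-1}\sqrt{\log n}$. ∎
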